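# Testing strict stationarity in GARCH and random coefficient models of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a GARCH or random coefficient model has a strictly stationary solution depends on the sign of a Lyapunov exponent. Tests for this sign with exact asymptotic level at the boundary have been available for first-order models, where the exponent is an explicit expectation. We give such tests for models of any order, including multivariate ones. No parameter is estimated, the order need not be known, and moments of arbitrarily small order suffice. We show that the logarithm of the size of the observations stays within $O(\log N)$ of a reflected, almost additive process, and we apply a sequential kernel-weighted variance ratio to it. The resulting tests and stopping times hold their level uniformly and detect exponents of order $N^{-1/2}$. A refinement is asymptotically normal, allows arbitrary initial values, and attains the power envelope in the GARCH(1,1) model with unknown innovation law.

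## Introduction

Most of the estimation theory for volatility models assumes strict stationarity, and fitted models often lie close to the boundary of that assumption. It is therefore important to be able to test it. For first-order models the problem is well understood. Consider

$$y_t=V_t^{1/2}\eta_t,\qquad V_t=\omega+a y_{t-1}^2+bV_{t-1},$$

with i.i.d. innovations $\eta_t$. Nelson (1990) showed that a strictly stationary solution exists if and only if $\gamma=E\log(a\eta_1^2+b)<0$. Building on Jensen and Rahbek (2004), Francq and Zakoïan (2012) estimated $\gamma$ from quasi-likelihood residuals. Assuming $E\eta_1^4<\infty$, they obtained tests with exact asymptotic level at $\gamma=0$. Francq and Zakoïan (2013) studied asymmetric models and local power, and Guo, Li and Li (2019) treated the double autoregression of order one.

These tests rest on the explicit formula for $\gamma$ and on a theory of estimation at the boundary. For higher orders the criterion is the sign of the top Lyapunov exponent of a product of random matrices (Bougerol and Picard, 1992), which has no closed form. Chan and Ng (2009) studied estimation in explosive GARCH($p,q$) models, but the level of a test is decided at $\gamma=0$. Trapani (2021) built randomised tests for the first-order random coefficient model from rates of divergence, without a limit law at the boundary. To our knowledge, it has remained open how to test stationarity at higher orders, or in multivariate models, with exact level at the boundary and power against exponents of order $N^{-1/2}$, where $N$ is the sample size.

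We solve this problem with an idea from unit root analysis. Steland (2007), following Kwiatkowski et al. (1992) and Breitung (2002), monitors a series by dividing the kernel-weighted dispersion of its partial sums by a scale estimate. The method needs an invariance principle but no model, because the unknown scale cancels. We apply it to the increments of $\log(1+|y_t|)$. At $\gamma=0$ their partial sums behave like a reflected Brownian motion, for every order and dimension. Squaring removes the reflection, so the ratio has exactly the null law found by Steland. A local exponent enters as a drift, in which the limit is monotone. This gives control of the level on both sides of the boundary.

Several ingredients have precedents. For scalar recursions, limit laws on the logarithmic scale at $\gamma=0$ are known; see Hitczenko and Wesołowski (2011) and Li, Li and Wu (2014). Brofferio, Peigné and Pham (2021) studied recurrence of critical recursions with non-negative matrices. Central limit theorems for matrix products go back to Furstenberg and Kesten (1960); see also Le Page (1982) and Hennion (1997). We prove a version directly, since we need uniformity in the model. Unit root statistics with reflected limits appear, for bounded series, in Cavaliere (2005).

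Section 1 introduces the models and the procedures. Section 2 derives the reflection and Section 3 the limit laws of the variance ratio. The normal refinement and the power envelope are given in Section 4. Section 5 verifies the assumptions for GARCH and random coefficient models.

## 1. Preliminaries, method, and assumptions

Let $\eta_1,\eta_2,\dots$ be i.i.d. shocks, independent of $X_0$, and put $\mathcal F_t=\sigma(X_0,\eta_1,\dots,\eta_t)$. The state $X_t\in\mathbb R^d$ follows

$$X_t=A_tX_{t-1}+B_t,\qquad t\ge1,\tag{1.1}$$

where $(A_t,B_t)$ is a fixed function of $\eta_t$. We observe only an $\mathcal F_t$-measurable vector $y_t$, $t\le N$, and put

$$L_t=\log(1+|y_t|).$$

Here $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ will denote the operator norm. Write $\Pi_{s,t}=A_t\cdots A_{s+1}$, $\Pi_{t,t}=I$, and

$$F(s,t)=\log\|\Pi_{s,t}\|,\qquad S_t=F(0,t),\qquad \gamma=\lim_{t\to\infty}\frac{ES_t}{t},\qquad \sigma^2=\lim_{t\to\infty}\frac{\operatorname{Var}S_t}{t}.$$

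The limits exist by Lemma 2.2, and $\gamma$ is the top Lyapunov exponent. We make the following assumptions, for some $k\in\mathbb N$ and $\epsilon,\lambda,C_0>0$.

**(A1)** $E\|A_1\|^\epsilon+E|B_1|^\epsilon\le C_0$.

**(A2)** One of two cases holds.

- (P) $A_1$, $B_1$ and $X_0$ have non-negative entries, $\mathcal S$ is the set of non-negative unit vectors, and $B_1\ge e/C_0$ entrywise for some $e\in\mathcal S$.
- (G) $\mathcal S$ is the unit sphere, and $B_1=u_1e+B_1^0$ for some $e\in\mathcal S$. Here $u_1$ is independent of $(A_1,B_1^0)$ and has a density bounded by $C_0$.

**(A3)** $E|x'\Pi_{0,k}z|^{-\epsilon}\le C_0$ for all $x,z\in\mathcal S$.

**(A4)** $E\exp\big(\epsilon\,|L_t-\lambda\log(1+|X_{t-1}|)|\big)\le C_0$ for all $t>k$.

Condition (A3) says that every direction feeds every other within $k$ steps. Condition (A4) says that the observation reveals the order of magnitude of the state. The procedures use none of these constants.

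Let $\mathcal M$ be any set of models satisfying (A1)–(A4) with the same constants and with $\sigma\ge1/C_0$. All limits are taken as $N\to\infty$ along an arbitrary sequence of models in $\mathcal M$, whose index we suppress. We put

$$g_N=\sqrt N\,\gamma/\sigma .$$

Choose a lag $m$ with $m/\log^2N\to\infty$ and $m\le N^\nu$ for some $\nu<1/2$. Let $K\ge0$ be bounded and Lipschitz continuous on $(-\infty,0]$, with $K(0)>0$. Put $K_h(\cdot)=K(\cdot/h)/h$, where $N/h\to\zeta\in(0,\infty)$. Define

$$s_t^2=\frac1m\Big(1+\frac1t\sum_{i=2m}^t(L_i-L_{i-m})^2\Big),\qquad U_{N,t}=\frac1{t\,s_t^2}\sum_{i=m}^tL_i^2\,K_h(i-t).\tag{1.2}$$

Apart from end effects and the summand $1/m$, $s_t^2$ is the Bartlett estimator of the long-run variance of the increments of $L$. Monitoring starts at $\lfloor\kappa N\rfloor$ for a fixed $\kappa\in(0,1]$.

*Detection of stationarity.* To test $H_0:\gamma\ge0$, we signal at

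$$\tau^-=\min\{\lfloor\kappa N\rfloor\le t\le N:\ U_{N,t}<c^-\}.$$

*Detection of explosive behaviour.* To test $H_0:\gamma\le0$, and hence the hypothesis of stationarity, we signal at

$$\tau^+=\min\{\lfloor\kappa N\rfloor\le t\le N:\ U_{N,t}>c^+\}.$$

We put $\min\emptyset=\infty$. The choice $\kappa=1$ gives fixed-sample tests. For a standard Brownian motion $W$, let

$$\mathcal R_g(r)=\max_{0\le u\le r}\{W(r)-W(u)+g(r-u)\},\qquad \mathcal U_g(r)=\frac\zeta r\int_0^rK(\zeta(u-r))\,\mathcal R_g(u)^2\,du .$$

Given a level $\alpha\in(0,1)$, the control limits are chosen so that

$$P\Big(\min_{[\kappa,1]}\mathcal U_0<c^-\Big)=P\Big(\max_{[\kappa,1]}\mathcal U_0>c^+\Big)=\alpha.\tag{1.3}$$

## 2. Asymptotic results for the size of the observations

We call a family of random variables $\xi$ *light* if $E\exp(\epsilon'|\xi|)\le C'$, with positive constants depending only on those in (A1)–(A4). A sum of boundedly many light variables is light. The maximum of polynomially many in $N$ is $O_P(\log N)$. The letters $C$ and $C_q$ denote constants that are uniform over $\mathcal M$.

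### 2.1. Products of the coefficient matrices

The two lemmas of this subsection use only (A1)–(A3).

**Lemma 2.1.** *The variables $F(s,t)$ with $0\le t-s\le k$ are light. So are the variables*

$$D(i,s,t)=F(i,s)+F(s,t)-F(i,t)\ge0,\qquad i\le s\le t.$$

*Proof.* Let $M_1,M_2$ be nonzero matrices, non-negative in case (P), where $M_1$ may be a column vector. Let $z$ be a leading left singular vector of $M_1$ and $x$ a leading right singular vector of $M_2$. Both can be chosen in $\mathcal S$. For every matrix $A$,

$$|x'Az|\le\frac{\|M_2AM_1\|}{\|M_2\|\,\|M_1\|}\le\|A\| .$$

By (A1) and (A3),

$$\log\|M_2\Pi_{s,s+k}M_1\|-\log\|M_2\|-\log\|M_1\|\quad\text{is light.}\tag{2.1}$$

This remains true for random $M_1,M_2$, conditionally on any $\sigma$-field that makes them measurable and is independent of $\Pi_{s,s+k}$. By induction, no product $\Pi_{s,t}$ vanishes, almost surely.

Taking $M_1=M_2=I$ shows that $F(s,s+k)$ is light. For $s\le t\le s+k$,

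$$F(s,s+k)-\sum_{j=t+1}^{s+k}\log^+\|A_j\|\le F(s,t)\le\sum_{j=s+1}^t\log^+\|A_j\| ,$$

which proves the first claim.

Submultiplicativity gives $D\ge0$. If $t\ge s+k$, then (2.1) shows that $F(i,t)-F(s+k,t)-F(i,s)$ and $F(s,t)-F(s+k,t)$ are light. Their difference is $D$. If $t<s+k$, then $F(i,t)\ge F(i,s+k)-F(t,s+k)$, and $F(i,s+k)-F(i,s)$ is light by (2.1). So $D$ is again bounded by a light variable. ∎

**Lemma 2.2.** *(i) The limits $\gamma$ and $\sigma$ exist, $|\gamma|+\sigma\le C$, and for all $t\ge1$ and $q\ge2$,*

$$|ES_t-t\gamma|\le C,\qquad \|S_t-t\gamma\|_{L^q}\le C_q\sqrt t,\qquad |\operatorname{sd}S_t-\sigma\sqrt t|\le C .$$

*(ii) If the support of $A_1$ contains two matrices with different spectral radii, then $\sigma>0$.*

*Proof.* (i) By Lemma 2.1, $ES_t$ is subadditive and $ES_t-C$ is superadditive. Fekete's lemma gives $ES_t-C\le t\gamma\le ES_t$.

Cut $\{1,\dots,Jw\}$ into $J$ blocks of length $w$. The variables $\xi_j=F((j-1)w,jw)$ are i.i.d. Put $H=S_{Jw}-\sum_{j\le J}\xi_j$. For each $j$, Lemma 2.1 shows that

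$$S_{Jw}-S_{(j-1)w}-\xi_j-F(jw,Jw)$$

is light. Thus $H$ is the sum of a light variable and a variable that does not involve the shocks of block $j$. The martingale differences $E(H|\mathcal F_{jw})-E(H|\mathcal F_{(j-1)w})$ are therefore bounded in $L^q$. Burkholder's inequality yields

$$\|H-EH\|_{L^q}\le C_q\sqrt J .$$

For $w=1$ the $\xi_j$ are light, and the moment bound follows. For $q=2$ and $v_t=\operatorname{sd}S_t/\sqrt t$, we obtain $|v_{Jw}-v_w|\le C/\sqrt w$. Interchanging $J$ and $w$ gives $|v_J-v_w|\le C/\sqrt w+C/\sqrt J$. Hence $v_t$ converges, at the stated rate.

(ii) Let $w\ge k$ and $1<j<J$, and let $\mathcal G_j$ be generated by the shocks of block $j$. Apply (2.1) to the $k$ factors before this block and then to the $k$ factors after it. This gives

$$E(S_{Jw}|\mathcal G_j)=\text{const}+\xi_j+\theta_j,\qquad|\theta_j|\le C,$$

with $C$ independent of $w$. After centring, these conditional expectations are projections of $S_{Jw}$ on mutually orthogonal subspaces. Bessel's inequality gives

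$$\operatorname{Var}S_{Jw}\ge\frac{J-2}2\,E(|\xi_1-\xi_2|-2C)_+^2 .$$

Let $M$ and $\tilde M$ lie in the support, with $M$ having the larger spectral radius. Then $\|M^w\|>e^{2C}\|\tilde M^w\|$ for some $w\ge k$. For this $w$ the expectation on the right is positive. Let $J\to\infty$. ∎

Note that $S_t-S_s=F(s,t)-D(0,s,t)$. The two lemmas and union bounds therefore give, for every $\delta>0$,

$$D_N:=\max_{i\le s\le t\le N}D(i,s,t)=O_P(\log N),\qquad \Omega_N:=\max_{s<t\le N}\frac{|S_t-S_s-(t-s)\gamma|}{\sqrt{t-s}}=o_P(N^\delta).\tag{2.2}$$

### 2.2. The reflection

Put $R_0=\log(1+|X_0|)$ and $R_t=\max(0,R_{t-1}+S_t-S_{t-1})$. Equivalently,

$$R_t=\max(R_0+S_t,\,R_t^0),\qquad R^0_t=\max_{0\le s\le t}(S_t-S_s).$$

For $\gamma<0$, maximising $\Omega_N\sqrt u-u|\gamma|$ over $u\ge0$ gives

$$\max_{t\le N}R_t^0\le\Omega_N^2/(4|\gamma|).\tag{2.3}$$

The next theorem is the basis of everything that follows. It needs no condition on the size of $X_0$.

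**Theorem 2.1.** *(i) We have $\max_{k<t\le N}|L_t-\lambda R_t|=O_P(\log N)$.*

*(ii) In $D[0,1]$, $(S_{\lfloor Nr\rfloor}-\lfloor Nr\rfloor\gamma)/(\sigma\sqrt N)\Rightarrow W(r)$. If $g_N\to g\in\mathbb R$, then $R^0_{\lfloor Nr\rfloor}/(\sigma\sqrt N)\Rightarrow\mathcal R_g(r)$.*

*Proof.* (i) All error terms below are uniform in $k\le t\le N$. Write

$$X_t=\Pi_{0,t}X_0+X_t^0,\qquad X_t^0=\sum_{s=1}^t\Pi_{s,t}B_s .$$

Since $F(s,t)\le R_t^0+D_N$ and $R_t^0\ge0$, condition (A1) gives

$$\log(1+|X_t^0|)\le R_t^0+D_N+\log\Big(1+\sum_{s\le N}|B_s|\Big)=R_t^0+O_P(\log N).\tag{2.4}$$

For a lower bound, let $1\le s\le t-k$. We claim that

$$P(|X_t|<v\,|\Pi_{s,t}e|)\le Cv,\qquad v>0 .$$

In case (P) this holds because $X_t\ge\Pi_{s,t}e/C_0$ entrywise. In case (G), $X_t=u_s\Pi_{s,t}e+Y$, where $u_s$ is independent of $(\Pi_{s,t},Y)$. The event then confines $u_s$ to an interval of length at most $2v$.

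Take $v=N^{-3}$ and a union bound over $s,t$. By (2.1) and Lemma 2.1, $\log|\Pi_{s,t}e|-(S_t-S_s)$ is light. Hence $\log(1+|X_t|)\ge S_t-S_s-O_P(\log N)$ for all these $s$. The increments of $S$ are light, so the bound extends to $s=0$ and to $s>t-k$. Thus

$$\log(1+|X_t|)\ge R_t^0-O_P(\log N).\tag{2.5}$$

If $X_0\neq0$, then (2.1) and Lemma 2.1 also give

$$\log|\Pi_{0,t}X_0|=\log|X_0|+S_t+O_P(\log N).$$

We now use $|X_t|\le|\Pi_{0,t}X_0|+|X_t^0|$ and $|\Pi_{0,t}X_0|\le|X_t|+|X_t^0|$. Together with (2.4) and (2.5), they yield

$$\log(1+|X_t|)=\max(\log|X_0|+S_t,\,R_t^0)+O_P(\log N).$$

This also holds for $X_0=0$. The maximum differs from $R_t$ by at most $\log2$. Finally, $|R_t-R_{t-1}|\le|S_t-S_{t-1}|$, and (A4) completes the proof of (i).

(ii) Take blocks of length $w=\lfloor N^{3/5}\rfloor$, put $J=\lfloor N/w\rfloor$, and define $\xi_j$ as above. By Lemma 2.2 and (2.2),

$$\max_{t\le N}\Big|S_t-t\gamma-\sum_{j\le t/w}(\xi_j-E\xi_j)\Big|\le J(D_N+C)+\Omega_N\sqrt w=o_P(\sqrt N).$$

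The $\xi_j$ are i.i.d., with variance $\sigma^2w(1+o(1))$ and fourth central moment $O(w^2)$. Donsker's theorem for triangular arrays proves the first claim. The second follows because the reflection map is continuous in the supremum norm. ∎

**Remark 2.1.** If $\gamma<0$, then (1.1) has a unique strictly stationary solution (Brandt, 1986). If $\gamma\ge0$, then (2.5) and part (ii) show that $|X_t|\to\infty$ in probability for every initial value, so there is no non-anticipative stationary solution. Throughout $\mathcal M$, stationarity is therefore equivalent to $\gamma<0$.

## 3. Asymptotic results for the variance ratio

In Sections 3 and 4 the proofs are written for $\lambda=1$. The general case follows by multiplying $F,S,R,\gamma$ and $\sigma$ by $\lambda$, which leaves $g_N$ unchanged. When we distinguish cases according to the size of $\gamma$, we pass to subsequences without comment.

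**Lemma 3.1.** *Let $\lambda=1$. The following hold uniformly in $\lfloor\kappa N\rfloor\le t\le N$, for arbitrary $X_0$.*

*(i) If $|\gamma|\le N^{-1/4}$, then $s_t^2=\sigma^2+o_P(1)$.*

*(ii) If $|g_N|\to\infty$, then $s_t^2=o_P(N\gamma^2)$.*

*Proof.* The process $G_t=R_t-R_0-S_t$ is non-decreasing. It satisfies $0\le G_N\le\max_{s\le N}(-S_s)$ and

$$G_i-G_{i-m}\le\max_{i-m\le s\le i}(S_{i-m}-S_s)\le\Omega_N\sqrt m+m|\gamma| .\tag{3.1}$$

By Theorem 2.1, uniformly in $2m\le i\le N$,

$$L_i-L_{i-m}=F(i-m,i)+(G_i-G_{i-m})+O_P(\log N).\tag{3.2}$$

(i) Here $m\gamma^2\to0$. The variables $F(i-m,i)$ are stationary and $m$-dependent. Their second moment is $m\sigma^2+o(m)$ and their fourth moment is $O(m^2)$. Chebyshev's inequality gives

$$\frac1{Nm}\sum_{i=2m}^{\lfloor Nr\rfloor}F(i-m,i)^2=r\sigma^2+o_P(1)$$

for each $r$. By monotonicity this holds uniformly in $r\in[0,1]$. Next,

$$\sum_i(G_i-G_{i-m})\le mG_N\le m(\Omega_N+1)N^{3/4}.$$

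Combining this with (3.1), we get

$$\frac1{Nm}\sum_i(G_i-G_{i-m})^2\le(\Omega_N+1)^2\sqrt m\,N^{-1/4}=o_P(1),$$

because $\nu<1/2$. The last term of (3.2) contributes $O_P(\log^2N/m)=o_P(1)$. Minkowski's inequality proves (i).

(ii) If $|\gamma|\le N^{-1/4}$, use (i). Otherwise $N\gamma^2>\sqrt N$, and (2.2), (3.1) and (3.2) give $s_t^2=O_P(1+\Omega_N^2+m\gamma^2)=o_P(N\gamma^2)$. ∎

For the rest of this section we assume that the variables $|X_0|$ form a tight family over $\mathcal M$. Then $L_t=R_t^0+O_P(\log N)$ uniformly in $k<t\le N$.

**Theorem 3.1.** *Let $g_N\to g\in[-\infty,\infty]$, and write $U_N(r)=U_{N,\lfloor Nr\rfloor}$.*

*(i) If $g$ is finite, then $U_N\Rightarrow\mathcal U_g$ in $D[\kappa,1]$.*

*(ii) If $g=-\infty$, then $\max_{[\kappa,1]}U_N\to0$ in probability.*

*(iii) If $g=\infty$, then $\min_{[\kappa,1]}U_N\to\infty$ in probability.*

*Proof.* (i) With $t=\lfloor Nr\rfloor$,

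$$U_N(r)=\frac{\sigma^2}{s_t^2}\,\frac Nt\,\frac Nh\cdot\frac1N\sum_{i=m}^t\Big(\frac{L_i}{\sigma\sqrt N}\Big)^2K\Big(\frac{i-t}h\Big).$$

The first factor tends to one uniformly, by Lemma 3.1. By Theorem 2.1 and Skorohod's representation, we may assume that the rescaled process $L$ converges uniformly to $\mathcal R_g$. As $K$ is bounded and Lipschitz continuous, the Riemann sums converge uniformly in $r$.

(ii) We have $\max U_N\le C\max_{m\le t\le N}L_t^2/(N\min_ts_t^2)$. If $\gamma<-N^{-1/4}$, then (2.3) and $s_t^2\ge1/m$ bound this by $o_P(N^{\nu-1/2+\delta})$ for every $\delta>0$.

Otherwise Lemma 3.1(i) applies, and it suffices to show that $\max_tR_t^0=o_P(\sqrt N)$. Fix $g'<0$. For large $N$, $R^0$ can only increase if the drift $\gamma$ of $S$ is replaced by $g'\sigma/\sqrt N$. After this replacement, $\max_tR_t^0/(\sigma\sqrt N)$ converges in law to $\max\mathcal R_{g'}$. By the uniform continuity of $W$, this tends to zero almost surely as $g'\to-\infty$.

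(iii) Since $R_i^0\ge S_i$, Theorem 2.1 gives

$$L_i\ge i\gamma-O_P(\sqrt N),\qquad\text{uniformly in }k<i\le N.\tag{3.3}$$

The kernel is bounded away from zero near the origin. Hence, with probability tending to one, $s_t^2U_{N,t}\ge N\gamma^2/C$ for all $t\ge\lfloor\kappa N\rfloor$, where $C$ also depends on $K,\zeta$ and $\kappa$. Apply Lemma 3.1(ii). ∎

**Corollary 3.1.** *Control limits satisfying (1.3) exist, and*

$$\limsup_{N\to\infty}\ \sup_{\mathcal M:\ \gamma\ge0}P(\tau^-\le N)\le\alpha,\qquad \limsup_{N\to\infty}\ \sup_{\mathcal M:\ \gamma\le0}P(\tau^+\le N)\le\alpha .$$

*If $g_N\to g$, then $P(\tau^\pm\le N)$ converges to a limit $\pi^\pm(g)$. The function $\pi^+$ is strictly increasing and $\pi^-$ is strictly decreasing. Moreover, $\pi^\pm(0)=\alpha$ and $\pi^+(\infty)=\pi^-(-\infty)=1$.*

*Proof.* Write $W(r)=W^0(r)+rW(1)$, where the bridge $W^0$ is independent of $W(1)$. Put

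$$\varrho_z(r)=\max_{u\le r}\{W^0(r)-W^0(u)+z(r-u)\},$$

so that $\mathcal R_g=\varrho_{W(1)+g}$. If $z<z'$, then $\varrho_z\le\varrho_{z'}$, with strict inequality wherever $\varrho_z>0$. Almost surely no $\varrho_z$ vanishes on an interval, since $W^0$ would have bounded variation there.

Let $\Psi(z)$ be the minimum over $[\kappa,1]$ of the functional defining $\mathcal U_g$, evaluated at $\varrho_z$. Since $K(0)>0$, $\Psi$ is continuous and increases strictly from $0$ to $\infty$. For $c>0$ we therefore have

$$P(\min\mathcal U_g<c)=P(\min\mathcal U_g\le c)=E\,\Phi\big(\Psi^{-1}(c)-g\big),$$

where $\Phi$ is the standard normal distribution function. So the law of $\min\mathcal U_g$ has no atoms, and this probability is strictly decreasing in $g$. The maximum is treated in the same way.

Theorem 3.1 now gives the limits $\pi^\pm$. For the uniform bounds, choose models that nearly attain the suprema and pass to a subsequence along which $g_N$ converges in $[-\infty,\infty]$. ∎

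**Remark 3.1.** By Lévy's theorem, the process $\mathcal R_0$ has the law of $|W|$. Hence $\mathcal U_0$ has the law of the limit in Steland (2007, Theorem 2.2(ii)), and control limits computed for that process apply here. For $K\equiv1$, $h=N$ and $\kappa=1$, the critical values are quantiles of $\int_0^1W^2$.

## 4. A test with optimal local power

Away from zero, $R$ has the same increments as $S$. This suggests keeping the denominator of (1.2) and summing the increments of $L$ only while $L$ is large. Let $w=\lfloor N^{3/5}\rfloor$, $J=\lfloor N/w\rfloor$ and

$$I_j=\mathbf 1\{L_{(j-1)w}>N^{1/3}\},\qquad 2\le j\le J.$$

We say that block $j$ is *retained* if $I_j=1$. Define

$$Z_N=\frac1{s_N\sqrt N}\sum_{j=2}^JI_j\,(L_{jw}-L_{(j-1)w})\qquad\text{if }\ \sum_jI_j\ge J/2,$$

and $Z_N=-\infty$ otherwise. The next result allows arbitrary initial values. In particular, the process may start in its stationary distribution, which is not tight near the boundary.

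**Theorem 4.1.** *If $g_N\to g\in\mathbb R$, then $Z_N$ converges in law to the normal distribution with mean $g$ and variance $1$. If $g_N\to\pm\infty$, then $Z_N\to\pm\infty$ in probability.*

*Proof.* Let $T_N$ be the sum in the definition of $Z_N$. By Theorem 2.1, replacing $L$ by $R$ changes $T_N$ by $O_P(J\log N)=o_P(\sqrt N)$. With probability tending to one, $R$ exceeds $N^{1/3}/2$ at the start of every retained block.

*Case 1: $\gamma>-N^{-7/25}$.* Within a block, $S$ falls by at most $\Omega_N\sqrt w+wN^{-7/25}=o_P(N^{1/3})$. So, with probability tending to one, no reflection occurs in a retained block. Lemmas 2.1 and 2.2 give

$$T_N=w\gamma\sum_jI_j+\sum_jI_j(\xi_j-E\xi_j)+o_P(\sqrt N).\tag{4.1}$$

Since $I_j$ is $\mathcal F_{(j-1)w}$-measurable, the second sum is a martingale, with variance at most $CN$. If $g_N\to-\infty$, then (4.1) and Lemma 3.1(i) give $Z_N\to-\infty$, whether or not half of the blocks are retained.

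For $g>-\infty$ we claim that

$$J^{-1}\sum_j(1-I_j)\to0\quad\text{in probability.}$$

For $g=\infty$ this follows from (3.3), which did not use tightness. For finite $g$, use $R\ge R^0$, Theorem 2.1(ii) and $N^{1/3}=o(\sqrt N)$. The claim then follows because the zero set of $\mathcal R_g$ has Lebesgue measure zero almost surely.

If $g=\infty$, then $T_N=N\gamma(1+o_P(1))$, and Lemma 3.1(ii) applies. If $g$ is finite, then $\sum_j(1-I_j)(\xi_j-E\xi_j)$ has variance at most $CwE\sum_j(1-I_j)=o(N)$. Hence

$$T_N=N\gamma+\sum_{j=2}^J(\xi_j-E\xi_j)+o_P(\sqrt N).$$

The central limit theorem and Lemma 3.1(i) give the normal limit.

*Case 2: $\gamma\le-N^{-7/25}$.* By (2.2) and (2.3), with probability tending to one, $\max_tR_t^0<N^{1/3}/2$ and $S$ falls by at least $w|\gamma|/2$ over every block. Suppose that at least $J/2$ blocks are retained, and let $j^*$ be the last of them.

At the start of block $j^*$ we have $R=R_0+S$. The same then holds at the start of every earlier block. So $R$ falls by at least $w|\gamma|/2$ over each block before $j^*$, and it does not rise over block $j^*$. It follows that $T_N\le-N|\gamma|/5$, outside an event of vanishing probability. Lemma 3.1(ii) gives $Z_N\to-\infty$. ∎

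Put $z_\alpha=\Phi^{-1}(1-\alpha)$. The subsequence argument of Corollary 3.1 gives the following.

**Corollary 4.1.** *Reject $H_0:\gamma\ge0$ if $Z_N<-z_\alpha$, and reject $H_0:\gamma<0$ if $Z_N>z_\alpha$. Both tests have asymptotic level $\alpha$ uniformly over $\mathcal M$, and their rejection probability tends to $\alpha$ at $\gamma=0$. Along alternatives with $g_N\to g$, their power tends to $\Phi(|g|-z_\alpha)$.*

In the first-order model this power cannot be improved, even if the coefficients are known. Take the GARCH(1,1) model of the Introduction, with $\omega,a>0$, a fixed initial value and $\gamma=0$. Assume that $\eta_1$ has a density $f$ and that $E|\eta_1|^\epsilon+E|\eta_1|^{-\epsilon}<\infty$. Let $P_\theta$ be the model with the same coefficients and with innovation density proportional to $(ax^2+b)^\theta f(x)$. We do not normalise the scale of the innovations.

**Theorem 4.2.** *For small $|\theta|$, the models $P_\theta$ belong to one class $\mathcal M$. Let $g\ne0$ and $\theta_N=g/(\sigma_0\sqrt N)$, where $\sigma_0$ is the value of $\sigma$ under $P_0$. Then $g_N\to g$ under $P_{\theta_N}$. Any tests $\varphi_N$ with $\limsup E_0\varphi_N\le\alpha$ satisfy*

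$$\limsup_{N\to\infty}E_{\theta_N}\varphi_N\le\Phi(|g|-z_\alpha).$$

*Proof.* By the Cauchy–Schwarz inequality, the two moment conditions hold under $P_\theta$ with exponent $\epsilon/2$, uniformly for small $|\theta|$. Example 5.1 below uses only these bounds to verify (A1)–(A4).

Here $A_t=a\eta_t^2+b$ and $S_N=\sum_{t\le N}\log A_t$. The laws of $\eta_1$ form an exponential family with natural statistic $\log A_1$. Hence $\gamma(\theta)=\theta\sigma_0^2+O(\theta^2)$ and $\sigma(\theta)\to\sigma_0>0$, which proves the first two claims.

The data are functions of $\eta_1,\dots,\eta_N$, whose likelihood ratio is increasing in $\operatorname{sign}(g)S_N$. After division by $\sigma_0\sqrt N$, this statistic is asymptotically normal with variance $1$. Its limiting mean is $0$ under $P_0$ and $|g|$ under $P_{\theta_N}$. The Neyman–Pearson lemma gives the bound. ∎

**Remark 4.1.** For fixed $N$, $E_\theta\varphi_N$ is continuous in $\theta$. So Theorem 4.2 also covers tests with uniform level on the open hypothesis $\gamma<0$. It shows in particular that the rate $N^{-1/2}$ is optimal over any class containing the models $P_\theta$.

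## 5. Examples

**Example 5.1 (GARCH of any order and dimension).** Let $y_t\in\mathbb R^n$ satisfy

$$y_t=\operatorname{diag}(V_t)^{1/2}\eta_t,\qquad V_t=\omega+\sum_{i=1}^p\big(a_iy_{t-i}^{(2)}+b_iV_{t-i}\big),$$

where $x^{(2)}$ is the vector of squared coordinates of $x$. The vector $\omega$ is positive, the $n\times n$ matrices $a_i,b_i$ are non-negative, and some $a_i$ is nonzero. Unequal orders are obtained by setting coefficients to zero. For $n>1$ this is the constant correlation model with volatility spillovers.

Assume that $\eta_1$ has a density and that each coordinate satisfies

$$E|\eta_{1j}|^\epsilon+E|\eta_{1j}|^{-\epsilon}<\infty$$

for some $\epsilon>0$. A negative moment exists whenever the marginal density is bounded near zero.

Put $C_i(\eta)=a_i\operatorname{diag}(\eta^{(2)})+b_i$. Define $X_t=(X_t^1,\dots,X_t^p)\in\mathbb R^{np}$ by

$$X_t^i=C_i(\eta_t)X_{t-1}^1+X_{t-1}^{i+1}+\omega\mathbf 1\{i=1\},\qquad X^{p+1}_t=0 .$$

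With the corresponding non-negative initial value, $X_t^1=V_{t+1}$. This recursion has the form (1.1), and (A1) and case (P) of (A2) hold.

Let $\bar A$ be the matrix $A_t$ with all squared shocks set to one. Assume that $\bar A$ is primitive, that is, $\bar A^k$ has positive entries for some $k$. For $n=1$ it suffices that $a_1+b_1>0$ and $a_p+b_p>0$, where $p$ is the true order. For $n>1$ it suffices that $a_1+b_1$ is primitive and $a_p+b_p$ has no zero row.

Entrywise, $A_t\ge\min(1,\min_j\eta_{tj}^2)\,\bar A$. So the logarithm of the smallest entry $\mu_s$ of $\Pi_{s,s+k}$ is light. Since $x'\Pi_{s,s+k}z\ge\mu_s$ for $x,z\in\mathcal S$, condition (A3) holds.

For (A4), note that

$$|V_t|\min_j\eta_{tj}^2\le|y_t|^2\le|V_t|\,|\eta_t|^2,\qquad \mu_{t-1-k}|X_{t-1-k}|\le|V_t|\le|X_{t-1}|\quad(t>k).$$

Moreover, $\log(1+|X_{t-1}|)$ exceeds $\log(1+|X_{t-1-k}|)$ by at most a light variable. This gives (A4) with $\lambda=1/2$.

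The support of $\eta_1^{(2)}$ has positive Lebesgue measure. By Steinhaus' theorem it contains two points that are strictly ordered in every coordinate. The corresponding matrices are ordered and distinct, and the larger is irreducible. By the Perron–Frobenius theorem their spectral radii differ, so $\sigma>0$ by Lemma 2.2(ii).

For a fixed innovation law, all these bounds are uniform over any compact set of such coefficients. By Lemma 2.2(i), $\sigma$ is a uniform limit of continuous functions of the coefficients, so it is bounded away from zero on that set. Each compact set therefore defines a class $\mathcal M$.

**Example 5.2 (random coefficient autoregression).** Let

$$y_t=\phi_t'X_{t-1}+u_t,\qquad X_t=(y_t,\dots,y_{t-p+1})',$$

with i.i.d. pairs $(\phi_t,u_t)$. Assume that their $p+1$ coordinates are independent, with bounded densities and some finite moment of positive order. Then $A_t$ is a companion matrix, and (A1) and case (G) of (A2) hold.

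Given $X_{t-1}$, the density of $y_t$ is at most $C/(1+|X_{t-1}|)$. Also,

$$1+|y_t|\le(1+|\phi_t|+|u_t|)(1+|X_{t-1}|).$$

These two facts give (A4) with $\lambda=1$.

To verify (A3) with $k=p$, fix unit vectors $x$ and $z$. Put $z_j=\Pi_{0,j}z$ and $v_j=\phi_j'z_{j-1}$, so that $z_p=(v_p,\dots,v_1)'$. Given the past, $v_j$ has a density bounded by $C/|z_{j-1}|$. Further, $|v_j|\le|z_j|\le\|\Pi_{0,j}\|$. By induction, each $\log|v_j|$ is light.

On the set where $\varepsilon\le|v_j|\le1/\varepsilon$ for all $j$, the density of $z_p$ is at most $(C/\varepsilon)^p$. Hence, for some $\epsilon'>0$,

$$P(|x'z_p|\le v)\le C\varepsilon^{\epsilon'}+Cv\,\varepsilon^{1-2p}.$$

The choice $\varepsilon=v^{1/(4p)}$ proves (A3), after decreasing $\epsilon$ if necessary.

Finally, multiplying the $i$th coefficient by $c^i$, for each $i$, multiplies the spectral radius by $c$. The positive level sets of the spectral radius are thus disjoint, invertible linear images of one another, so they are Lebesgue null. The level set for zero is a single point. Lemma 2.2(ii) gives $\sigma>0$.

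This example includes the Gaussian double autoregression of order $p$ with positive volatility coefficients, which has the law of a random coefficient autoregression (Ling, 2007).

## 6. Conclusions

On the logarithmic scale, the boundary of strict stationarity looks the same in all the models considered: it is a reflected Brownian motion with an unknown scale. A variance ratio removes that scale. This yields fixed-sample and sequential tests of uniform asymptotic level for GARCH and random coefficient models of any order, without estimating a parameter or computing a Lyapunov exponent.

Some questions remain. We have assumed independent shocks and the connectivity condition (A3). A GARCH system without spillovers must be tested component by component. Optimality of the local power is proved only for the first-order model, and a parametric method may do better at higher orders. Finally, the results are asymptotic and we report no simulations. The error of order $\log N$ in Theorem 2.1 suggests that long samples are needed when $\sigma$ is small.

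## References

Bougerol, P. and Picard, N. (1992). Stationarity of GARCH processes and of some nonnegative time series. *J. Econometrics* 52.

Brandt, A. (1986). The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary coefficients. *Adv. Appl. Probab.* 18.

Breitung, J. (2002). Nonparametric tests for unit roots and cointegration. *J. Econometrics* 108.

Brofferio, S., Peigné, M. and Pham, T. D. C. (2021). On the affine recursion on $\mathbb R_+^d$ in the critical case. *ALEA* 18.

Cavaliere, G. (2005). Limited time series with a unit root. *Econometric Theory* 21.

Chan, N. H. and Ng, C. T. (2009). Statistical inference for non-stationary GARCH($p,q$) models. *Electron. J. Stat.* 3.

Francq, C. and Zakoïan, J.-M. (2012). Strict stationarity testing and estimation of explosive and stationary generalized autoregressive conditional heteroscedasticity models. *Econometrica* 80.

Francq, C. and Zakoïan, J.-M. (2013). Inference in nonstationary asymmetric GARCH models. *Ann. Statist.* 41.

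Furstenberg, H. and Kesten, H. (1960). Products of random matrices. *Ann. Math. Statist.* 31.

Guo, S., Li, D. and Li, M. (2019). Strict stationarity testing and GLAD estimation of double autoregressive models. *J. Econometrics* 211.

Hennion, H. (1997). Limit theorems for products of positive random matrices. *Ann. Probab.* 25.

Hitczenko, P. and Wesołowski, J. (2011). Renorming divergent perpetuities. *Bernoulli* 17.

Jensen, S. T. and Rahbek, A. (2004). Asymptotic inference for nonstationary GARCH. *Econometric Theory* 20.

Kwiatkowski, D., Phillips, P. C. B., Schmidt, P. and Shin, Y. (1992). Testing the null hypothesis of stationarity against the alternative of a unit root. *J. Econometrics* 54.

Le Page, É. (1982). Théorèmes limites pour les produits de matrices aléatoires. *Lecture Notes in Math.* 928.

Li, D., Li, M. and Wu, W. (2014). On dynamics of volatilities in nonstationary GARCH models. *Statist. Probab. Lett.* 94.

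Ling, S. (2007). A double AR($p$) model: structure and estimation. *Statist. Sinica* 17.

Nelson, D. B. (1990). Stationarity and persistence in the GARCH(1,1) model. *Econometric Theory* 6.

Steland, A. (2007). Monitoring procedures to detect unit roots and stationarity. *Econometric Theory* 23; arXiv:1001.1831.

Trapani, L. (2021). Testing for strict stationarity in a random coefficient autoregressive model. *Econometric Reviews* 40.
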